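\documentclass[11pt,a4paper]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Increase in topology along the mean curvature flow]{A short proof of increase in topology along the mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Diederen's theorem that a mean convex \(\Sb^{p+q-1}\) in \(\R^{p+q}\) can flow through one isolated bubble-sheet singularity and emerge as a smooth \(\Sb^q\times\Sb^{p-1}\). Our example is an explicit quartic. We locate the critical points of its arrival time using a maximum principle and the Jordan curve theorem. This gives isolation of the singularity and smoothness afterwards in one step, without approximation or pseudolocality, and shows that the flow stays smooth until it becomes extinct.
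\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A closed hypersurface moving by mean curvature can change its topology only by passing through a singularity. The level set flow continues the motion past singular times, and it is natural to ask which changes then occur. In the most familiar example, the neck of a dumbbell pinches and one sphere becomes two.

In higher dimensions a singularity can also create homology of intermediate degree. White \cite{Whi95} showed this for an \(SO(p)\times SO(q)\)-invariant analogue of the dumbbell, without determining the singular set or the later time slices. Diederen \cite[Theorem 1.1]{Die26} recently constructed a mean convex sphere which forms one isolated bubble-sheet singularity and is then, for a short time \(\varepsilon\), a smooth product of spheres. That paper treats \(p=q=2\) in detail and indicates the changes needed in other dimensions. We give a simpler proof, for all \(p\) and \(q\) at once, of the following more precise statement. Diederen's theorem follows on taking \(\varepsilon=T-t_0\).

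\begin{thm}\label{thm:main}
Let \(p,q\geq 2\) and \(\delta=1/(100p)\). Then
\[
M_0=\big\{(x,y)\in\R^p\times\R^q:\ |y|^2+(\delta|x|^2-3)^2=10\big\}
\]
is a smooth embedding of \(\Sb^{p+q-1}\) with positive mean curvature. Let \(\{M_t\}\) be its level set flow and \(T\) the extinction time. There is \(t_0\in(0,T)\) such that:
\begin{enumerate}[(1)]
\item the only singularity before time \(T\) is at the origin at time \(t_0\), and its tangent flow is the shrinking \(\R^p\times\Sb^{q-1}\) with multiplicity one;
\item for every \(t\in(t_0,T)\), the time slice \(M_t\) is a smooth embedding of \(\Sb^q\times\Sb^{p-1}\).
\end{enumerate}
\end{thm}

There is also a general theory of such transitions. Sun, Wang and Xue \cite{SWX25} proved that a nondegenerate cylindrical singularity is isolated and changes the topology by a surgery. Sun and Xue \cite{SX26} constructed invariant flows with such a singularity, and Daniels-Holgate, Hershkovits and Sz\'ekelyhidi \cite{DHS26} showed that generic mean convex flows have finitely many singularities. These results rest on a fine asymptotic analysis near the cylinder, and we use none of them. The only substantial input here is the standard structure theory of mean convex flow, on which \cite{Die26} also relies. It is stated in Theorems \ref{thm:arrival} and \ref{thm:tangent}. It applies equally to flows with non-isolated singularities, and does not assert that a flow becomes smooth just after a singular time.

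\subsection{Overview}
The proof in \cite{Die26} follows the profile curve up to time \(t_0\) and establishes its regularity there. It then restarts the flow from the singular slice, using mean convex approximations, interior gradient estimates and pseudolocality. We never stop the flow. The whole evolution is encoded in the arrival time \(\tau\), whose critical points are the singularities, so it is enough to find these critical points.

Section \ref{sec:preliminaries} recalls the general theory and shows that the flow survives past \(t_0=\tau(0)\). Section \ref{sec:maximum} concerns the function \(\pm\pa_z\tau-cz|\nabla\tau|\), where \(z\) is a coordinate and \(c\geq0\). It satisfies a minimum principle in \(\{z>0\}\). Singularities do not interfere with this, because the function vanishes there. On the other hand, if \(c>0\) then it takes negative values arbitrarily near any singularity in \(\{z>0\}\). Every such singularity is therefore linked to \(M_0\) through the region where the function is negative. In Section \ref{sec:isolation} we show that, before extinction, there is no room for such a link in the planar orbit space. Section \ref{sec:continuation} reads off the tangent flow and the topology.

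The ingredients have a history. The double symmetry and the general shape of \(M_0\) come from \cite{Whi95,Die26}. Applying the maximum principle to components of the normal goes back to Ecker and Huisken \cite{EH89}, and doing so for quotients by the mean curvature goes back to Huisken \cite{Hui84}; White \cite{Whi15} carried an estimate of the latter kind through singularities. Positive lower bounds for the slope of a profile curve are used to exclude singularities in \cite{AAG95,Die26}. Our argument with crossing paths is modelled on the topological proof of Sturm's theorem for parabolic equations, as in \cite{Mat82}.

\section{Preliminaries}\label{sec:preliminaries}

We write \(\nu\) for the outward unit normal, \(H\) for the mean curvature and \(A\) for the second fundamental form, so that the velocity of the flow is \(-H\nu\). The symbols \(\nabla\) and \(\Delta\) denote Euclidean derivatives, and \(\nabla^M\) and \(\Delta_M\) those on a time slice. Along a smooth flow the operator \(\Box=\pa_t-\Delta_M\) satisfies the standard identities \cite{Hui84,EH89}
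\begin{equation}\label{eq:evolution}
\Box z=0,\qquad \Box\nu_z=|A|^2\nu_z,\qquad \Box H=|A|^2H,
\end{equation}
where \(z\) is any Euclidean coordinate and \(\nu_z=\nu\cdot\nabla z\).

\subsection{Level set flow and tangent flows}
Let \(K\subset\R^{n+1}\) be a compact domain whose boundary \(M_0\) is smooth and has \(H>0\). The level set flow \cite{CGG91,ES91} of \(M_0\) has the form \(M_t=\{\tau=t\}\) for a unique continuous function \(\tau:K\to[0,\infty)\), called the \emph{arrival time}. The extinction time is \(T=\max\tau\). By uniqueness, \(\tau\) is invariant under every isometry that preserves \(K\).

\begin{thm}[{\cite[Section 7.3]{ES91}, \cite[Corollary 1.12]{CM16}}]\label{thm:arrival}
The arrival time has the following properties.
\begin{enumerate}[(a)]
\item It is a viscosity solution of the level set equation. In particular, if \(\psi\) is smooth and \(\tau-\psi\) has a local maximum (respectively minimum) at an interior point of \(K\), then at that point \(-\Delta\psi+\nabla^2\psi(e,e)\leq1\) (respectively \(\geq1\)) for some vector \(e\) with \(|e|\leq1\).
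\item It is \(C^1\) on \(K\). The singularities of the flow are the pairs \((X,\tau(X))\) with \(\nabla\tau(X)=0\), and none lies on \(M_0\). Near every other point \(\tau\) is smooth, and its level sets move by mean curvature with \(\nu=-\nabla\tau/|\nabla\tau|\) and \(H=1/|\nabla\tau|\).
\end{enumerate}
\end{thm}

The continuity of \(\nabla\tau\) comes from the curvature estimates of Haslhofer and Kleiner \cite{HK17}, which bound \(\nabla^2\tau\) at regular points. We also need White's theorem that all tangent flows at singularities are spheres or cylinders of multiplicity one.

\begin{thm}[{\cite{Whi00,Whi03}, \cite[Theorem 3]{Whi15}}]\label{thm:tangent}
Let \(X_0\) be a critical point of \(\tau\). Every sequence \(h_j\downarrow0\) has a subsequence along which the rescaled flows \(h_j^{-1}(M_{\tau(X_0)+h_j^2t}-X_0)\), \(t<0\), converge locally smoothly and with multiplicity one to \(\sqrt{-t}\,C_V\). Here \(V\) is a linear subspace with \(\dim V\geq2\), and
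\[
C_V=\big\{v\in V:|v|^2=2(\dim V-1)\big\}\times V^\perp .
\]
\end{thm}

\subsection{The initial hypersurface}
From now on \(M_0\) is the hypersurface of Theorem \ref{thm:main}. Put
\[
w(r)=10-(\delta r^2-3)^2,\qquad \phi(x,y)=w(|x|)-|y|^2,\qquad K=\{\phi\geq0\},
\]
and define \(0<m<R\) by \(\delta m^2=3\) and \(\delta R^2=3+\sqrt{10}\). Then \(w(0)=1\), \(w(m)=10\), \(w(R)=0\) and \(w'(r)=4\delta^2r(m^2-r^2)\). In particular \(\nabla\phi\neq0\) on \(M_0=\pa K\).

\begin{lem}\label{lem:initial}
The hypersurface \(M_0\) is diffeomorphic to \(\Sb^{p+q-1}\) and has \(H>0\). The time \(t_0:=\tau(0)\) satisfies \(0<t_0<T\).
\end{lem}

\begin{proof}
We have \(w(|x|)=(R^2-|x|^2)g(x)\) with \(g(x)=\delta(\sqrt{10}-3+\delta|x|^2)>0\). So the diffeomorphism \((x,y)\mapsto(x,y/\sqrt{g(x)})\) takes \(K\) to the ball of radius \(R\).

The Hessian \(B\) of \(x\mapsto w(|x|)\) has eigenvalues \(4\delta(3-\delta|x|^2)\) and \(12\delta(1-\delta|x|^2)\). On \(K\) we have \(\delta|x|^2<7\), so these are at most \(72\delta<1/p\) in absolute value. For \(e=(e',e'')\in\R^p\times\R^q\) with \(|e|\leq1\),
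\[
-\Delta\phi+\nabla^2\phi(e,e)=2q-2|e''|^2-\tr\big((I-e'\otimes e')B\big).
\]
The matrix \(I-e'\otimes e'\) is positive semidefinite with trace at most \(p\). Hence
\begin{equation}\label{eq:barrier}
2q-3<-\Delta\phi+\nabla^2\phi(e,e)<2q+1\qquad\text{on }K.
\end{equation}
On \(M_0\), with \(e=\nu\), the middle expression is \(|\nabla\phi|H\). Thus \(H>0\).

By \eqref{eq:barrier} and Theorem \ref{thm:arrival}(a), the function \(\tau-\phi/(2q-3)\) has no interior maximum and \(\tau-\phi/(2q+1)\) has no interior minimum. Both vanish on \(M_0\), so \(\phi/(2q+1)\leq\tau\leq\phi/(2q-3)\) on \(K\). As \(\phi(0)=1\), \(\max\phi=10\) and \(q\geq2\), we obtain
\[
0<t_0\leq\frac{1}{2q-3}<\frac{10}{2q+1}\leq T.\qedhere
\]
\end{proof}

Since \(K\) is \(O(p)\times O(q)\)-invariant, we may regard \(\tau\) as a function of \(r=|x|\) and \(s=|y|\) on the orbit space
\[
D=\{(r,s):0\leq r\leq R,\ 0\leq s\leq\sqrt{w(r)}\}.
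\]
We identify \(D\) with the part of \(K\) in the first quadrant of the \((x_1,y_1)\)-plane, and note that \(|\nabla\tau|^2=\tau_r^2+\tau_s^2\). The set \(D\) is a closed topological disc. Its boundary consists of two segments on the axes and the profile curve \(\Gamma=\{s=\sqrt{w(r)}\}\), which runs from \((0,1)\) to \((R,0)\). On \(\Gamma\) the vector \(\nabla\tau\) is a positive multiple of \(\nabla\phi\), so
\begin{equation}\label{eq:boundary}
\tau_r=\frac{4\delta^2(m^2-r^2)}{|\nabla\phi|}\,r|\nabla\tau|,
\qquad
\tau_s=-\frac{2}{|\nabla\phi|}\,s|\nabla\tau|
\qquad\text{on }\Gamma.
\end{equation}

\section{A maximum principle through singularities}\label{sec:maximum}

This section contains the one analytic step of the argument. Let \(\rho\) stand for either of the variables \(r\) and \(s\). For \(\sigma\in\{1,-1\}\) and \(c\geq0\), define
\[
E(\rho,\sigma,c)=\big\{(r,s)\in D:\ \rho>0,\ \ \sigma\tau_\rho<c\rho|\nabla\tau|\big\}.
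\]

\begin{prop}\label{prop:paths}
The set \(E=E(\rho,\sigma,c)\) has the following properties.
\begin{enumerate}[(a)]
\item Every point of \(E\) can be joined to a point of \(\Gamma\) by a path in \(E\).
\item If \(c>0\), then every point of \(D\) at which \(\rho>0\) and \(\sigma\tau_\rho\leq0\) lies in the closure of \(E\).
\end{enumerate}
\end{prop}

\begin{proof}
Let \(z=x_1\) if \(\rho=r\), and \(z=y_1\) if \(\rho=s\). On \(K\) define
\[
F=\sigma\,\pa_z\tau-cz|\nabla\tau|,\qquad U=\{z>0,\ F<0\}.
\]
By Theorem \ref{thm:arrival}(b), \(F\) is continuous. It vanishes at critical points of \(\tau\), and also on \(\{z=0\}\), because \(\tau\) is even in \(z\). Where \(z>0\) we have \(F=\frac z\rho(\sigma\tau_\rho-c\rho|\nabla\tau|)\). Hence \(E\subset U\), and the map \((x,y)\mapsto(|x|,|y|)\) sends \(U\) into \(E\) and \(M_0\) into \(\Gamma\). At regular points,
\begin{equation}\label{eq:FH}
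FH=-\sigma\nu_z-cz.
\end{equation}

(a) By \eqref{eq:evolution} and \eqref{eq:FH}, \(\Box(FH)=|A|^2(FH+cz)\) at regular points. Expanding the left-hand side and using \(\Box H=|A|^2H\) gives
\begin{equation}\label{eq:F}
H\,\Box F=2\,\nabla^MH\cdot\nabla^MF+cz|A|^2.
\end{equation}
The components of \(U\) are relatively open in \(K\) and path connected, so it suffices to show that each of them meets \(M_0\). Suppose that a component \(W\) does not. Then \(W\) is a bounded open subset of \(\R^{p+q}\), and \(F=0\) on \(\pa W\). For small \(\eta>0\), the minimum of \(F+\eta\tau\) over \(\overline W\) is negative, and so it is attained at some \(X\in W\). Since \(F(X)\neq0\), the point \(X\) is regular.

Near \(X\) we have \(\nabla^M\tau=0\) and \(\Box\tau=1\), because \(\tau=t\) on \(M_t\). The conditions for an interior minimum therefore give \(\nabla^MF=0\) and \(\Box F\leq-\eta<0\) at \(X\). This contradicts \eqref{eq:F}, as \(z(X)>0\).

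(b) Let \(X_0\in D\) be such a point. If \(\nabla\tau(X_0)\neq0\), then \(X_0\in E\). Otherwise take a limit \(C_V\) at \(X_0\) as in Theorem \ref{thm:tangent}. Since \(\dim V\geq2\), there is a unit vector in \(V\) orthogonal to \(\nabla z\), and it is normal to \(C_V\) at some point. By smooth convergence there are regular points \(X_j\to X_0\) with \(\nu_z(X_j)\to0\). Then \eqref{eq:FH} gives \((FH)(X_j)\to-cz(X_0)<0\). So \(X_j\in U\) for large \(j\), and the images of these points in \(E\) converge to \(X_0\).
\end{proof}

\section{Isolation of the singularity at the origin}\label{sec:isolation}

We now locate the critical points of \(\tau\). Write \(f(r)=\tau(r,0)\), so that \(f\in C^1([0,R])\), \(f(0)=t_0\) and \(f(R)=0\). The aim of this section is the following result.

\begin{prop}\label{prop:critical}
There are \(0<r_-\leq r_+<R\) such that
\[
f'>0\ \text{ on }(0,r_-),\qquad f=T\ \text{ on }[r_-,r_+],\qquad f'<0\ \text{ on }(r_+,R].
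\]
The origin is the only critical point of \(\tau\) in \(\{\tau<T\}\).
\end{prop}

We first deal with points off the \(r\)-axis, and then with the axis itself.

\begin{lem}\label{lem:off_axis}
We have \(\tau_s<0\) at every point of \(D\) with \(s>0\).
\end{lem}

\begin{proof}
Let \(c=2/\max_{M_0}|\nabla\phi|\). By \eqref{eq:boundary}, the set \(E(s,-1,c)\) does not meet \(\Gamma\). It is therefore empty by Proposition \ref{prop:paths}(a), and the claim follows from Proposition \ref{prop:paths}(b).
\end{proof}

\begin{lem}\label{lem:on_axis}
Let \(a\in(0,R)\). If \(f'(a)>0\), then \(f'>0\) on \((0,a)\). If \(f'(a)<0\), then \(f'<0\) on \((a,R)\).
\end{lem}

\begin{proof}
Let \(\sigma\) be the sign of \(f'(a)\). The point \((a,0)\) lies in \(E(r,-\sigma,0)=\{r>0,\ \sigma\tau_r>0\}\). By Proposition \ref{prop:paths}(a), a path \(\gamma\) in this set joins \((a,0)\) to some \(P\in\Gamma\). Let \(\Gamma'\) be the closed subarc of \(\Gamma\) which runs from \(P\) to \((0,1)\) if \(\sigma=1\), and from \(P\) to \((R,0)\) if \(\sigma=-1\). By \eqref{eq:boundary} we have \(\sigma(m-r)>0\) at \(P\), and hence on all of \(\Gamma'\). Using compactness on \(\gamma\) and \eqref{eq:boundary} on \(\Gamma'\), we find \(c>0\) such that
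\[
\sigma\tau_r\geq cr|\nabla\tau|\qquad\text{on }\gamma\cup\Gamma'.
\]
In other words, \(E=E(r,\sigma,c)\) is disjoint from \(\gamma\cup\Gamma'\).

Suppose that the lemma fails, so that \(\sigma f'(b)\leq0\) for some \(b\in(0,R)\) with \(\sigma(a-b)>0\). Then \((b,0)\) is not on \(\gamma\), and by Proposition \ref{prop:paths}(b) it lies in the closure of \(E\). We can thus join \((b,0)\) to a point of \(E\) by a short segment in \(D\setminus\gamma\). By Proposition \ref{prop:paths}(a) we can continue within \(E\) to a point \(Q\in\Gamma\setminus\Gamma'\). The resulting path from \((b,0)\) to \(Q\) does not meet \(\gamma\).

However, the four end-points occur around \(\pa D\) in the cyclic order
\[
(b,0),\ (a,0),\ Q,\ P\quad\text{if }\sigma=1,
\qquad\qquad
(a,0),\ (b,0),\ P,\ Q\quad\text{if }\sigma=-1.
\]
In both cases the ends of one path separate the ends of the other. By the Jordan curve theorem, two such paths in a closed disc must meet, which is a contradiction.
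\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:critical}]
By Lemma \ref{lem:off_axis}, \(\max f=T\). Let \(r_-\) and \(r_+\) be the smallest and largest points at which \(f=T\). Lemma \ref{lem:initial} gives \(0<r_-\leq r_+<R\), and so \(f'(r_\pm)=0\).

If \(0<b<r_-\), then \(f(b)<f(r_-)\). The mean value theorem gives \(a\in(b,r_-)\) with \(f'(a)>0\), and Lemma \ref{lem:on_axis} yields \(f'(b)>0\). In the same way \(f'<0\) on \((r_+,R)\), while \(f'(R)<0\) by \eqref{eq:boundary}. If \(f'\) were nonzero at a point of \((r_-,r_+)\), then Lemma \ref{lem:on_axis} would contradict either \(f'(r_-)=0\) or \(f'(r_+)=0\). Hence \(f=T\) on \([r_-,r_+]\).

Together with Lemma \ref{lem:off_axis}, this shows that \(\nabla\tau\neq0\) on \(\{\tau<T\}\setminus\{0\}\). The origin is critical by symmetry.
\end{proof}

\section{The bubble-sheet and the continuation of the flow}\label{sec:continuation}

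By Proposition \ref{prop:critical} and Theorem \ref{thm:arrival}(b), the only singularity before time \(T\) is \((0,t_0)\). In particular \(t_0\) is the first singular time, and the flow is smooth for \(t_0<t<T\). It remains to identify the tangent flow and the later time slices.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The claims about \(M_0\) were proved in Lemma \ref{lem:initial}.

(1) Let \(C_V\) be any limit of rescalings \(h_j^{-1}M_{t_0-h_j^2}\) given by Theorem \ref{thm:tangent}. It is \(O(p)\times O(q)\)-invariant, and hence so is \(V\). Thus \(V\) is one of \(\R^p\times\{0\}\), \(\R^{p+q}\) and \(\{0\}\times\R^q\). In the first two cases \(C_V\) crosses the \(x_1\)-axis transversally. Smooth convergence then gives \(r_j\to0\) with \(f(r_j)=t_0-h_j^2\), which is impossible because \(f\geq t_0\) on \([0,r_-]\). Therefore \(V=\{0\}\times\R^q\), and every tangent flow at \((0,t_0)\) is the shrinking \(\R^p\times\Sb^{q-1}\).

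(2) Fix \(t\in(t_0,T)\). By Proposition \ref{prop:critical}, \(f=t\) at exactly two points \(0<\alpha<\beta<R\), and \(f>t\) precisely between them. By Lemma \ref{lem:off_axis}, \(\tau\) decreases strictly from \(f(r)\) to \(0\) along each vertical segment of \(D\). So the profile curve of \(M_t\) is a graph over \([\alpha,\beta]\) which meets the \(r\)-axis only at its two ends. This graph and its reflection in the \(r\)-axis make up a regular level set of \(\tau\) in the half-plane \(\{x_1>0\}\) of the \((x_1,y_1)\)-plane. They therefore form a smooth simple closed curve, symmetric about the axis. Rotating it about this axis shows that
\[
\Sigma=\{(r,y)\in(0,\infty)\times\R^q:\ \tau(r,|y|)=t\}
\]
is a smooth sphere of revolution, diffeomorphic to \(\Sb^q\). Finally, \(M_t\) avoids \(\{x=0\}\), so the polar coordinate map \(((r,y),\xi)\mapsto(r\xi,y)\) is a diffeomorphism from \(\Sigma\times\Sb^{p-1}\) onto \(M_t\).
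\end{proof}

\begin{rem}[Other initial data]
The numerical constants were needed only in Lemma \ref{lem:initial}. Let \(w\) be any smooth even function which is positive on \([0,R)\) and zero at \(R\), and suppose that \(w'(r)/r\) is positive on \([0,m)\) and negative on \((m,R]\). If \(\{|y|^2=w(|x|),\ |x|\leq R\}\) has \(H>0\) and its arrival time satisfies \(\tau(0)<T\), then statements (1) and (2) hold for its flow. The proof is the same, with \(w'(r)/r\) in place of \(4\delta^2(m^2-r^2)\) in \eqref{eq:boundary}.
\end{rem}

\end{document}
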